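# Tracy–Widom distribution and the BBP transition for heterogeneous Gram matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the edge eigenvalues of $YY^\top$, where $Y$ is the sum of a signal of bounded rank and a noise matrix with a heterogeneous variance profile. Ding and Yang proved the Tracy–Widom law for this model when all variances are bounded below and all signals are large. We remove both restrictions, and we allow a further mean component of full rank. We find the exact threshold at which a signal creates an outlier. The limit is Tracy–Widom outside a window of width $n^{-1/3}$ around this threshold, and a Bloemendal–Virág law inside it. The entries need only a weak fourth moment condition, which is necessary. The profile enters through two conditions: the solution of the Dyson equation is bounded at the edge, and an associated spectral gap is much larger than $n^{-1/3}$. This scale is optimal.

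## I. Introduction

A basic task in signal processing is to count the signals in a noisy data matrix $Y=R+Z\in\mathbb R^{p\times n}$. The signal $R$ has a small unknown rank $r$, and $p$ is comparable to $n$. The noise level often varies from entry to entry, so the variance profile $S=(s_{ij})$ of $Z$ is also unknown. It may contain zeros, for example when blocks of data are missing.

### A. Problem setup and test statistics

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $YY^\top$. To test $r=r_0$ against $r_0<r\le r_*$, Onatski [22] introduced
$$\mathbb T(r_0)=\max_{r_0<i\le r_*}\frac{\lambda_i-\lambda_{i+1}}{\lambda_{i+1}-\lambda_{i+2}}.\tag{1.1}$$
This statistic is invariant under centering and scaling. It can therefore be calibrated without knowing $S$, once the largest non-outlier eigenvalues are known to have a universal joint law.

Ding and Yang [8] proved that this law is Tracy–Widom. Besides irreducibility and continuity conditions on $S$, they assume
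$$\min_{i,j}s_{ij}\ge n^{-4/3+\varepsilon},\qquad \sigma_r(R)>(4+\tau)\sqrt{\mathfrak M},\tag{1.2}$$
where $\mathfrak M$ is the largest row or column sum of $S$. The first condition excludes zero variances. For square white noise, the second asks for four times the threshold of Baik, Ben Arous and Péché (BBP) [4]. The exact threshold and the case of weaker signals are left open in [8].

### B. Edge distribution for random Gram matrices

The Tracy–Widom law [25] was proved for real Wishart matrices in [15], for general populations in [16, 17], and for separable covariances in [27]. The theory in [3] allows general means and correlations, but it needs a flatness condition that the linearization of $Y$ violates. Outliers under a variance profile were located in [5].

Two recent works are closest to ours. Hu, Hu and Bai [13] proved the Tracy–Widom law for $R_0+K_1Z$, where $R_0$ has arbitrary rank and the entries of $Z$ have equal variances and all moments. Liu and Zou [20] proved both the Tracy–Widom and the critical BBP limits for symmetric sub-Gaussian entries and stochastic variance profiles, with a Wishart-type analogue. They also cover band matrices, which we do not. We treat non-stochastic profiles, general means and critical signals together, under the optimal tail condition.

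**Theorem 1.1** (Informal statement of Theorem 3.1). *Each signal has an explicit effective strength $\theta_i$, and the BBP threshold is $\theta_i=1$. If $n^{1/3}|\theta_i-1|\to\infty$ for all $i$, then the signals with $\theta_i>1$ create outliers, and the next eigenvalues obey the Tracy–Widom law. Signals with $\theta_i-1=O(n^{-1/3})$ lead instead to the laws of Bloemendal and Virág. Neither condition in (1.2) is needed.*

Section II contains the assumptions and examples, and Section III the main results. Section IV explains the method. The proofs are in Appendices A–D.

## II. The model assumptions and examples

Fix a small $\tau>0$. Let $\tau\le p/n\le\tau^{-1}$ and $N=p+n$. We study
$$Y=R+R_0+K_1ZK_2^\top,\qquad z_{ij}=\sqrt{s_{ij}}\,\xi_{ij}.$$
The signal $R$ is deterministic, of fixed rank $r\ge0$ and arbitrary norm. The background $R_0$ and the square matrices $K_1,K_2$ are deterministic, with norms at most $\tau^{-1}$. All matrices are real. We call $R_0=0$, $K_1=I$, $K_2=I$ the *basic model*. It is the model of [8].

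**Assumption 2.1.** We have $0\le s_{ij}\le\tau^{-1}/n$. The $\xi_{ij}$ are independent, with mean zero and variance one, and
$$\lim_{t\to\infty}\ \sup_{n,i,j}\ t^4\,\mathbb P(|\xi_{ij}|\ge t)=0.\tag{2.1}$$

For a $p\times n$ matrix $X$, put $\widehat X=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$. Write $\widehat S=(s_{ab})$, let $k_a$ be the columns of $K=K_1\oplus K_2$, and let $\langle\cdot\rangle=N^{-1}\operatorname{Tr}$. The Dyson equation is
$$M^{-1}=E-\widehat R_0-\mathcal S[M],\qquad \mathcal S[X]=\sum_{a,b}s_{ab}\,(k_b^\top Xk_b)\,k_ak_a^\top.\tag{2.2}$$
A positive definite solution defines a self-adjoint, positivity preserving operator on $N\times N$ matrices,
$$\mathcal F[X]=M^{1/2}\,\mathcal S[M^{1/2}XM^{1/2}]\,M^{1/2}.$$

**Assumption 2.2.** For some $E=E_+$, equation (2.2) has a real symmetric solution $M$ such that:

- **(R1)** $\tau\le M\le\tau^{-1}$, and the largest eigenvalue of $\mathcal F$ is $1$;
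- **(R2)** the second largest eigenvalue of $\mathcal F$, counted with multiplicity, is $1-\gamma$ with $n^{1/3}\gamma\to\infty$.

Let $\Pi\ge0$ be the Perron eigenmatrix, so $\mathcal F[\Pi]=\Pi$, normalized by $\langle\Pi^2\rangle=1$. Define
$$\lambda_+=E_+^2,\qquad \kappa=N^{2/3}\frac{\langle\Pi M\rangle}{\langle\Pi^3\rangle^{1/3}},\qquad \Sigma=\frac{\Pi}{\langle\Pi^3\rangle^{1/3}}.\tag{2.3}$$
Taking the trace of (2.2) gives $E_+\asymp1$. By (B.1) below, $\|\Pi\|\le C$, and hence $\kappa\asymp N^{2/3}$.

The eigenvalue $1$ in (R1) identifies the edge. Indeed, if $M'>0$ solves (2.2) at $E$, then $X=M^{-1/2}M'M^{-1/2}$ satisfies $(E-E_+)\langle\Pi M\rangle=\langle\Pi(X+X^{-1}-2)\rangle\ge0$. Thus $E_+$ is the smallest $E$ with a positive definite solution. The upper bound on $M$ excludes outliers created by the noise itself, such as the one caused by a single row of large variance [23].

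In the basic model, $M=\operatorname{diag}(g)$ with $1/g_a=E_+-(\widehat Sg)_a$. The nonzero eigenvalues of $\mathcal F$ are those of $F=(g_as_{ab}g_b)$, and $\Pi=\operatorname{diag}(f)$ for the Perron vector $f$ of $F$. The structural conditions of [8] are the following.

- **(A3)** For some fixed $L_1,L_2$, all entries of $(SS^\top)^{L_1}$ and $(S^\top S)^{L_2}$ are at least $\tau/n$.
- **(A4)** There is a fixed function with $\Gamma_0(\varepsilon)\to\infty$ as $\varepsilon\downarrow0$ such that $p^{-1}\sum_l(\varepsilon+n\|S_i-S_l\|^2)^{-1}\ge\Gamma_0(\varepsilon)$ for all rows $S_i$ and all $\varepsilon\in(0,1]$. The same holds for the columns.

**Proposition 2.3.** *In the basic model with $0\le s_{ij}\le\tau^{-1}/n$, conditions (A3) and (A4) imply Assumption 2.2, possibly with a smaller $\tau$, and with $\gamma\ge c$ and $\Pi\ge c$. Moreover, $\lambda_+$ is the right edge of the deterministic spectral density of $ZZ^\top$. If this density is asymptotic to $\pi^{-1}\varpi\sqrt t$ at $\lambda_+-t$, then $\kappa/(2E_+)=(p\varpi)^{2/3}$.*

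**Example 2.4** (Doubly heteroscedastic noise). If $s_{ij}=1/n$, then $\mathcal F$ has only one positive eigenvalue. So (R2) is automatic, for any $R_0,K_1,K_2$. If also $R_0=0$, an orthogonal conjugation turns (2.2) into the equation of the basic model with profile $(a_ib_j/n)$, where $a_i$ and $b_j$ are the squared singular values of $K_1$ and $K_2$. We do not need the vanishing third moment assumed in [8, 27]. For $R_0=0$, that assumption was recently removed from the local law in [26].

**Example 2.5** (Triangular noise). Take the basic model with $p=n$ and $s_{ij}=n^{-1}\mathbf 1_{j\le i}$. Both (1.2) and (A3) fail. For $\alpha>1$, summing a geometric series shows that
$$g_i=\alpha^i/E,\qquad g_{n+j}=\alpha^{n+1-j}/E,\qquad E^2=\frac{\alpha^{n+1}}{n(\alpha-1)}$$
solve (2.2). At $\alpha=1+1/n$ we have $dE/d\alpha=0$. Differentiating the equation there gives $Ff=f$ for the positive vector with $f_i\propto i$ and $f_{n+j}\propto n+1-j$. This proves (R1). The off-diagonal block of $F$ converges in Hilbert–Schmidt norm to the kernel $e^{s-t}\mathbf 1_{t\le s}$ on $[0,1]^2$. Its product with its adjoint has an almost everywhere positive kernel, so its top singular value is simple. Hence $\gamma\ge c$.

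## III. Main results

### A. Edge distribution for random Gram matrices

Let $H^{\rm GOE}$ be an $N\times N$ GOE matrix with off-diagonal variance $1/N$. Add a perturbation with nonzero eigenvalues $\vartheta_1,\dots,\vartheta_m$, where $N^{1/3}(1-\vartheta_j)\to\nu_j\in\mathbb R$. By [6, Theorem 1.2], the largest eigenvalues, centered at $2$ and multiplied by $N^{2/3}$, converge jointly in law. We denote the limiting decreasing sequence by $\mathcal A_{\nu}$. Without a perturbation the limit is the Airy$_1$ point process $\mathcal A$, whose first point has the Tracy–Widom distribution function $F_1$.

Let $\theta_1\ge\dots\ge\theta_r$ be the positive eigenvalues of $M^{1/2}\widehat RM^{1/2}$, with orthonormal eigenvectors $u_1,\dots,u_r$. Put
$$\widetilde\lambda_i=\frac{\kappa}{2E_+}(\lambda_i-\lambda_+).$$
Convergence of sequences always refers to finite-dimensional distributions.

**Theorem 3.1.** *Suppose Assumptions 2.1 and 2.2 hold, and $N^{1/3}(1-\theta_i)\to\omega_i\in[-\infty,\infty]$ for each $i$. Let $r_+=\#\{i:\omega_i=-\infty\}$ and $J=\{i:\omega_i\in\mathbb R\}$.*

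*(i) If $J=\emptyset$, then $(\widetilde\lambda_{r_++k})_{k\ge1}\Rightarrow\mathcal A$.*

*(ii) Suppose $J\ne\emptyset$ and $(u_i^\top\Sigma u_j)_{i,j\in J}\to\Sigma_\infty>0$. Then $(\widetilde\lambda_{r_++k})_{k\ge1}\Rightarrow\mathcal A_\nu$, where $\nu$ lists the eigenvalues of*
$$\Sigma_\infty^{-1/2}\operatorname{diag}(\omega_i)_{i\in J}\,\Sigma_\infty^{-1/2}.$$
*The limit law of $\widetilde\lambda_{r_++1}$ is not $F_1$.*

*In both cases, $\widetilde\lambda_i\to+\infty$ in probability for $i\le r_+$.*

*(iii) Suppose instead that the $\xi_{ij}$ have a common fixed law that violates (2.1), that the other assumptions hold, and that $\|K^{-1}\|\le\tau^{-1}$. Then $\limsup_n\mathbb P(\lambda_k>t)>0$ for all fixed $k$ and $t$. In particular, no $\widetilde\lambda_k$ is tight.*

The limits $\omega_i$ and $\Sigma_\infty$ always exist along subsequences. Under (A3) and (A4), $\Sigma_\infty>0$ is automatic. In the setting of [8], Theorem 3.1 therefore gives all limit laws for all signals of fixed rank, with both conditions in (1.2) removed.

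In the basic model, a rank one signal $R=d\,\mathbf u\mathbf v^\top$ has
$$\theta_1=d\Big(\sum_ig_i\mathbf u_i^2\Big)^{1/2}\Big(\sum_jg_{p+j}\mathbf v_j^2\Big)^{1/2},$$
so the threshold depends on the direction of the signal. Since $g_a\ge1/E_+$ and $E_+\le2\sqrt{\mathfrak M}$, condition (1.2) forces $\theta_r>2$. Thus the main theorem of [8] is a special case of (i) and (iii).

Evaluating (2.3) in Example 2.5 gives the next result.

**Corollary 3.2.** *Let $Y=n^{-1/2}(\xi_{ij}\mathbf 1_{j\le i})_{i,j\le n}$, with $\xi_{ij}$ as in Assumption 2.1. Then $2^{1/3}e^{-1}n^{2/3}(\lambda_1-e)\Rightarrow F_1$.*

The scale in (R2) matches the mixing time condition of [20], and it cannot be lowered.

**Proposition 3.3.** *Take the basic Gaussian model with $R=0$ and $p=n$ even. Let $s_{ij}=(2-\gamma)/n$ if $i$ and $j$ lie in the same half of $\{1,\dots,n\}$, and $s_{ij}=\gamma/n$ otherwise, where $0<\gamma\le1$. Then (R1) holds and the gap is $\gamma$. If $n^{1/3}\gamma\to0$, then $\mathbb P(\widetilde\lambda_1\le t)\to F_1(2^{-2/3}t)^2$.*

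We do not prove that (R2) is necessary for every individual profile. Nor do we treat interior edges or the sparse entries also considered in [8].

### B. Theoretical properties of the test statistic

**Corollary 3.4.** *In case (i) of Theorem 3.1, let $r_*>r_+$ be fixed. Then $\mathbb T(r_+)$ converges in law to*
$$\max_{1\le i\le r_*-r_+}\frac{\mathcal A(i)-\mathcal A(i+1)}{\mathcal A(i+1)-\mathcal A(i+2)},$$
*and $\mathbb T(r_0)\to\infty$ in probability for $r_0<r_+$. If $\delta_n\to\infty$ slowly enough, then $\min\{r_0:\mathbb T(r_0)<\delta_n\}$ is a consistent estimator of $r_+$.*

*Proof.* The points of $\mathcal A$ are almost surely distinct, so the first claim follows by continuous mapping. For $r_0<r_+$, the term $i=r_+$ in (1.1) diverges. The last claim follows from these two. ∎

## IV. Proof strategies

The proof in [8] splits off a Gaussian matrix with equal variances and runs Dyson Brownian motion. This is impossible when some variances vanish. We instead deform the whole model into the GOE, after conjugating by $M^{1/2}$.

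**Definition 4.1.** A *normalized model* consists of:

- vectors $\varphi_a\in\mathbb R^N$, at most $2N$ in number, forming a matrix $P$ with $\|P\|\le C$;
- numbers $0\le s_{ab}=s_{ba}\le C/N$, and a real symmetric matrix $C^{-1}\le B\le C$;
- a real symmetric matrix $W$ with independent centered entries up to symmetry, and $\mathbb EW_{ab}^2=(1+\delta_{ab})s_{ab}$.

We write $X_{xy}=x^\top Xy$. In a subscript of an operator on $\mathbb C^N$, an index $a$ stands for $\varphi_a$. For example, $I_{ab}=\varphi_a^\top\varphi_b$. We require that
$$\mathcal F[X]=\sum_{a,b}s_{ab}X_{bb}\,\varphi_a\varphi_a^\top$$
has largest eigenvalue $1$. When this eigenvalue is simple, $\gamma,\Pi,\Sigma$ are defined as before.

Put $H=PWP^\top$ and
$$G(\zeta)=(I+\mathcal F[I]+\zeta B-H)^{-1},\qquad V=G-I.$$
The *points* $\mu_1\ge\dots\ge\mu_N$ of the model are the eigenvalues of $N^{2/3}B^{-1/2}(H-I-\mathcal F[I])B^{-1/2}$. For $w\in\mathbb C\setminus\mathbb R$ and $\zeta=wN^{-2/3}$, define
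$$L(w)=\sum_k\log(w-\mu_k)-\zeta\operatorname{Tr}B,\qquad \ell=\operatorname{Im}L,\qquad Q(w)=N^{1/3}V(\zeta).$$
Then $L'(w)=\langle BQ(w)\rangle$.

Let $\alpha$ be a fixed complex measure with compact support in $\mathbb C\setminus\mathbb R$ and *total mass zero*. We write $\{X\}=\int X(w)\,d\alpha(w)$. The variables $\{L\}$ and $Q_{xy}(w)$, for bounded real deterministic $x,y$, are called *edge observables*. They include $\ell(w)$ and $L'(w)$. The GOE is the normalized model with $P=B=I$ and $s_{ab}=1/N$.

**Theorem 4.2.** *Suppose $W$ is Gaussian, $N^{1/3}\gamma\to\infty$, and $\langle\Pi B\rangle=\langle\Pi^3\rangle^{1/3}$. Let $U$ be a bounded real deterministic $N\times m$ matrix with $U^\top\Sigma U\to\Sigma_\infty$. Every finite family of variables $\{L\}$ and $U^\top Q(w)U$ is tight. Asymptotically, it has the same law as the family $\{L\}$, $\Sigma_\infty^{1/2}Q_{[m]}(w)\Sigma_\infty^{1/2}$ for the GOE. Here $Q_{[m]}$ is the upper left $m\times m$ block.*

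**Theorem 4.3.** *Suppose $s_{aa}=0$ and $W_{ab}=\sqrt{s_{ab}}\,\xi_{ab}$, with $\xi_{ab}$ as in Assumption 2.1. There is a symmetric matrix $W'$ with $N^{2/3}\|W-W'\|\to0$ in probability and $\mathbb E\Psi(W')-\mathbb E\Psi(W^{\rm Gauss})\to0$. Here $W^{\rm Gauss}$ is Gaussian with the same variances, and $\Psi$ is any bounded smooth function, with bounded derivatives, of finitely many edge observables.*

The proofs have three steps.

**Step 1** (Appendix B). We show that $Q_{xy}(w)$ has bounded moments in the Gaussian case. This needs no gap and loses no factor $N^\varepsilon$, which is why (R2) suffices. We use Lehner's Fock space factorization [19]. Following Haagerup and Thorbjørnsen [9], we absorb errors into a matrix-valued spectral parameter. The isotropic moment recursion is in the spirit of [11].

**Step 2** (Appendix C). We differentiate the characteristic function of $\{L\}$ along a path of normalized models. The derivative could have terms of orders $N^{2/3}$, $N^{1/3}$ and $1$. The shift $\mathcal F[I]$ cancels the first. Keeping the top eigenvalue of $\mathcal F$ equal to $1$ cancels the second. The normalization of $B$ cancels the third. A closed recursion then gives the conditional moments of $Q$.

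Related Green function flows appear in [17, 24], and loop equations are used for comparison in [14]. The gain for observables orthogonal to $\Pi$ is analogous to the gain for traceless observables in [7]. A different Green function approach to Gaussian edge eigenvectors is given in [10].

**Step 3** (Appendix D). We remove the Gaussian assumption. This adapts the self-consistent comparison of Knowles and Yin [16] and the treatment of large entries by Lee and Yin [18].

## Appendix A. Proofs of Theorem 3.1 and Propositions 2.3 and 3.3

The first lemma recovers the points, including the number of outliers, from $\ell$.

**Lemma A.1.** *Let $L(w)=\sum_k\log(w-\mu_k)-c_Nw$, with real $c_N$ and real random points. Let $L_*$ be of the same form, with points $\mu^*_k$. Suppose $L'(\mathrm i)$ and $L_*'(\mathrm i)$ are tight, and $(\mu_k^*)$ converges in law to a real sequence tending to $-\infty$. Then each $\ell_*(w)$ is tight. If moreover $\ell-\pi r_+$ and $\ell_*$ have asymptotically equal finite-dimensional distributions on $\mathbb C_+$, then $(\mu_{r_++k})$ has the same limit as $(\mu_k^*)$, and $\mu_i\to\infty$ in probability for $i\le r_+$.*

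*Proof.* We have
$$|\operatorname{Im}L'(\mathrm i)|=\sum_k\frac1{1+\mu_k^2},\qquad L'(w)-L'(\mathrm i)=\sum_k\frac{\mathrm i-w}{(w-\mu_k)(\mathrm i-\mu_k)}.$$
Hence $|L'(w)|\le C|L'(\mathrm i)|$ on compact subsets of $\mathbb C_+$. Also $\int|\chi(t)L'(t+\mathrm iy)|\,dt\le C_\chi\log(2/y)|L'(\mathrm i)|$ for $\chi\in C_c^\infty(\mathbb R)$ and $0<y\le1$.

Let $\mathsf n(t)=\#\{k:\mu_k>t\}$. Since $\ell(t+\mathrm i0)=\pi\mathsf n(t)$ for almost every $t$, and $\partial_y\ell=\operatorname{Re}L'$,
$$\Big|\int\chi(t)\big(\ell(t+\mathrm iy)-\pi\mathsf n(t)\big)dt\Big|\le C_\chi\,y\log(2/y)\,|L'(\mathrm i)|.$$
Applied to $L_*$, this proves the tightness claim. It also shows that $\int\chi\mathsf n$ equals a fixed finite linear combination of values of $\ell$, up to an arbitrarily small multiple of $|L'(\mathrm i)|$. Thus the variables $\int\chi(\mathsf n-r_+)$ and $\int\chi\mathsf n_*$ have asymptotically equal joint laws.

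If $\chi$ is a probability density supported in $[t,t+\varepsilon]$, then $\mathsf n(t+\varepsilon)\le\int\chi\mathsf n\le\mathsf n(t)$. Since $\mu_k\le t$ exactly when $\mathsf n(t)<k$, the claims follow by letting $\varepsilon\downarrow0$ at continuity points of the limit. ∎

**Proof of Theorem 3.1.** Take $P=M^{1/2}K$, $W=\widehat Z$ and $B=N^{2/3}M/\kappa$. This is a normalized model with $\langle\Pi B\rangle=\langle\Pi^3\rangle^{1/3}$. Write $M^{1/2}\widehat RM^{1/2}=U\Theta U^\top$, where $U$ has $2r$ orthonormal columns. The diagonal matrix $\Theta$ has $r$ positive and $r$ negative entries.

A superscript $R$ means that $H$ is replaced by $H+U\Theta U^\top$. By (2.2), the points $\mu_k^R$ are the eigenvalues of $\kappa(\widehat Y-E_+)$. It suffices to prove (i) and (ii) for these points. By Weyl's inequality we may replace $W$ by the matrix $W'$ of Theorem 4.3. The conclusion of Theorem 4.2 then holds for our model. Passing to subsequences shows that $U^\top Q(w)U$ is tight. By interlacing, $(L^R)'(\mathrm i)-L'(\mathrm i)=O(1)$, so $(L^R)'(\mathrm i)$ is tight too.

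For a matrix with $\operatorname{Im}X>0$, let $\operatorname{Arg}X$ be the sum of the arguments, in $(0,\pi)$, of its eigenvalues. This is a continuous branch of $\arg\det X$ on a convex set. It is therefore invariant under $X\mapsto TXT$ for real $T>0$, and additive under Schur complements.

Put $\Omega=N^{1/3}(\Theta^{-1}-I)$. We have $\prod_k(w-\mu_k^R)/(w-\mu_k)=\det(I-\Theta U^\top GU)$. Fixing the branch at $w=\mathrm i\infty$ gives
$$\ell^R(w)=\ell(w)+\operatorname{Arg}\big(\Omega-U^\top Q(w)U\big)-\pi r,\qquad w\in\mathbb C_+.\tag{A.1}$$
Among the diagonal entries of $\Omega$ outside $J$, exactly $r+r_+$ tend to $-\infty$, and the others tend to $+\infty$. By Gershgorin's theorem, the corresponding block in (A.1) has $\operatorname{Arg}$ tending to $\pi(r+r_+)$. Its inverse tends to zero. Hence
$$\ell^R-\pi r_+=\ell+\operatorname{Arg}\big(\operatorname{diag}(\omega_i)_{i\in J}-U_J^\top QU_J+o_{\mathbb P}(1)\big)+o_{\mathbb P}(1).\tag{A.2}$$
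If $J=\emptyset$, part (i) follows from Lemma A.1.

Now let $m=|J|\ge1$. For the GOE, the first $m$ coordinates of the top $m$ eigenvectors, multiplied by $\sqrt N$, converge to independent Gaussians. So every limit point of $-\operatorname{Im}Q_{[m]}(w)$ is almost surely positive definite, and the continuous mapping theorem applies to (A.2). By Theorem 4.2 and orthogonal invariance, (A.2) is asymptotically distributed as $\ell+\operatorname{Arg}(\operatorname{diag}\nu-Q_{[m]})$ for the GOE. By the computation behind (A.1), this is the function $\ell$ of the GOE with spikes $\vartheta_j=(1+N^{-1/3}\nu_j)^{-1}$. Lemma A.1 gives the convergence in (ii).

To show that the limit is not $F_1$, it suffices by monotonicity to consider the GOE with one spike. Here $Q_{11}(w)=\sum_kq_k/(w-\mu_k)-N^{1/3}$, with $q_k\ge0$ and $q_1\Rightarrow\chi_1^2$. The top spiked point $t>\mu_1$ solves $Q_{11}(t)=\nu_1$. Subtracting $\operatorname{Re}Q_{11}(\mathrm i)$ termwise gives
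$$\nu_1\ge\frac{q_1}{(1+\mu_1^2)(t-\mu_1)}-(1+|t|)|Q_{11}(\mathrm i)|.$$
So $1/(t-\mu_1)$ is tight, and the limit of $t$ strictly dominates that of $\mu_1$.

For (iii), the identity $1=\langle\Pi\mathcal F[\Pi]\rangle$ gives $\sum s_{ij}\ge cn$. Hence at least $cn^2$ entries have $s_{ij}\ge c/n$. Fix $T$. As (2.1) fails, along a subsequence each of these entries satisfies $\mathbb P(|z_{ij}|\ge T)\ge c_Tn^{-2}$. Using extra randomness, mark them independently with probability exactly $c_Tn^{-2}$, in such a way that marked entries have $|z_{ij}|\ge T$.

With probability bounded below, exactly $k+r$ entries are marked, in distinct rows and columns. Given the marks, the other entries of the submatrix that they span tend to zero in probability. Thus $\sigma_{k+r}(Z)\ge T-1$ with probability bounded below. On this event $\sigma_k(Y)\ge\tau^2(T-1)-\tau^{-1}$, and $T$ is arbitrary. ∎

**Proof of Proposition 2.3.** By [1, Theorem 2.1], the equation $1/g_a=E-(\widehat Sg)_a$ is solved by $g_a(E)=\int(E-t)^{-1}\varrho_a(dt)$. The $\varrho_a$ are symmetric probability measures supported in $[-2\sqrt{\mathfrak M},2\sqrt{\mathfrak M}]$. The deterministic spectral distribution of $ZZ^\top$ is the image of $p^{-1}\sum_{a\le p}\varrho_a$ under squaring. The equation also shows that $\sum_{a\le p}\varrho_a$ and $\sum_{a>p}\varrho_a$ agree away from zero. Let $E_+$ be the right end of their support.

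We bound $g$ as in [1, 2]. For $E>E_+$, the positive vector $h=-g'/g$ satisfies $h=g+Fh$, so $\|F\|<1$. Condition (A3) bounds the row sums of $\widehat S$ below, and $g_a\ge1/E$. For $E\le E_++1$ it follows that $cg\le F\mathbf 1$, so $\sum_ag_a^2\le CN$. The equation now gives $|g_i^{-1}-g_l^{-1}|\le C\sqrt n\|S_i-S_l\|$. If $g_i\ge1$, then
$$\Gamma_0(g_i^{-2})\le\frac Cp\sum_lg_l^2\le C.$$
The same holds for columns. Thus $g\le C$, and this persists at $E_+$. There $\|F\|=1$, since otherwise the implicit function theorem would continue $g$ as a real analytic function past $E_+$. This proves (R1).

Let $F_{12}$ be the upper right block of $F$. The matrix $T=(F_{12}F_{12}^\top)^{L_1}$ has norm one and entries of order $1/n$. Its unit Perron vector $h$ therefore has entries of order $n^{-1/2}$. For small $c$, the matrix $T-chh^\top$ has nonnegative entries and the positive eigenvector $h$, so its norm is $1-c$. This gives $\gamma\ge c$. Together with the same argument for columns, it gives $\Pi\ge c$.

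Finally, fix $n$ and write $g(E_++t)=g(E_+)(1+v)$ entrywise. Then $(1-F)v=v^2/(1+v)-tg$. As $t\downarrow0$, we obtain $v=-bf+O(t)$ with $b>0$ and $b^2\sum f_a^3\sim t\sum f_ag_a$. Therefore
$$\sum_a\big(g_a(E_+)-g_a(E_++t)\big)\sim\kappa^{3/2}\sqrt t.$$
By the square root asymptotics of the density, the same sum is asymptotic to $p\varpi(2E_+)^{3/2}\sqrt t$. ∎

**Proof of Proposition 3.3.** Here $E_+=2$, $M=\Pi=B=I$ and $\kappa=(2n)^{2/3}$. The nonzero eigenvalues of $F$ are among $\pm1$ and $\pm(1-\gamma)$. Decrease $\gamma$ linearly to zero. By (C.4) and Theorem B.2, neither of which needs a gap, the characteristic functions of the variables $\{L\}$ change by $O(\gamma N^{1/3})=o(1)$. At $\gamma=0$ the matrix consists of two independent blocks. Each satisfies Theorem 3.1 with scale $n^{2/3}$. Lemma A.1 concludes the proof. ∎

## Appendix B. The local law at the edge

From now on, $x,y$ are real deterministic vectors and $A$ is a real deterministic matrix, all of bounded norm. Estimates are uniform in them.

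We write $X\prec\psi$ if $\mathbb P(|X|>N^\varepsilon\psi)\le N^{-q}$ for all fixed $\varepsilon,q>0$ and large $N$. "High probability" has the corresponding meaning. We write $X=\mathcal O(\psi)$ if $\|X\|_{L^q}\le C_q\psi$ for every $q$. Both notions are preserved by products and averages. Our resolvents are bounded by a power of $N$, so exceptional events do not affect expectations. We put
$$\eta=|\operatorname{Im}\zeta|,\qquad\rho=\sqrt\eta.$$

### A. Deterministic estimates

The matrices $A_b=N\sum_as_{ab}\varphi_a\varphi_a^\top$ are bounded, and
$$\mathcal F[X]=\frac1N\sum_bX_{bb}A_b=\sum_a\langle A_aX\rangle\varphi_a\varphi_a^\top,\qquad \|\mathcal F[X]\|\le\frac CN\sum_b|X_{bb}|\le C\langle X^*X\rangle^{1/2}.\tag{B.1}$$
The matrix $B^{1/2}GB^{1/2}$ is the resolvent of a real symmetric matrix. The spectral theorem gives
$$\|Gx\|^2\le C\,|\operatorname{Im}G_{xx}|/\eta,\tag{B.2}$$
$$|G_{xx}(\zeta)-G_{xx}(\mathrm i\eta')|\le6(\eta'/\eta)\,|\operatorname{Im}G_{xx}(\mathrm i\eta')|\qquad(|\zeta|\le\eta').\tag{B.3}$$
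We pass from $G_{xx}$ to $G_{xy}$ by polarization.

**Lemma B.1.** *Let $0<\eta\le1$, $\operatorname{Im}\mathcal Z\ge c\eta$ and $\|\mathcal Z\|\le C\eta$. If $\operatorname{Im}X<0$ and*
$$X^{-1}=I+\mathcal Z-\mathcal F[X-I],\tag{B.4}$$
*then $\|X-I\|\le C'\sqrt\eta$.*

*Proof.* Consider square summable $\mathbb C^N$-valued functions on the tree of finite words in the letters $(a,b)$. Let $P_0$ be evaluation at the empty word. Define
$$(\mathsf S\psi)(\emptyset)=0,\qquad(\mathsf S\psi)((a,b)\mathsf w)=\sqrt{s_{ab}}\,\varphi_b\varphi_a^\top\psi(\mathsf w).$$
Then $\mathsf S^*\mathsf S=\mathcal F[I]$, so
$$\mathsf K:=I+\mathcal F[I]-\mathsf S-\mathsf S^*=(1-\mathsf S)^*(1-\mathsf S)\ge P_0^*P_0.$$
Removing the root leaves copies of the whole tree. By Schur's formula, $X(\mathcal Z)=P_0(\mathsf K+\mathcal Z)^{-1}P_0^*$ solves (B.4) whenever $\operatorname{Im}\mathcal Z>0$ or $\mathcal Z>0$. For positivity preserving $\mathcal F$ and $\operatorname{Im}\mathcal Z>0$, equation (B.4) has only one solution with $\operatorname{Im}X<0$ [12, Theorem 2.1]. Hence $X=X(\mathcal Z)$.

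The lower bound on $\mathsf K$ gives $0<X(tI)\le I$ for $t>0$. Put $T=I-X(\eta I)\ge0$. Equation (B.4) implies $T+T^2\le\eta+\mathcal F[T]$. Pair this with $T$ and use $\langle T\mathcal F[T]\rangle\le\langle T^2\rangle$. We get $\langle T\rangle^3\le\langle T^3\rangle\le\eta\langle T\rangle$. By (B.1), $\|T\|\le\eta+C\langle T\rangle\le C\sqrt\eta$.

Two applications of the resolvent identity, with $\|(\mathsf K+\mathcal Z)^{-1}\|\le C/\eta$, now give
$$\|X(\mathcal Z)-X(\eta I)\|\le C\eta\,\|P_0(\mathsf K+\eta)^{-2}P_0^*\|\le C\|X(\eta I/2)-X(\eta I)\|\le C\|T\|.\qquad∎$$

### B. The Gaussian estimate

Let $W$ be Gaussian. Let $\partial_{ab}$ be the derivative in the direction that adds $\varphi_a\varphi_b^\top+\varphi_b\varphi_a^\top$ to $H$. Then
$$\partial_{ab}G_{xy}=G_{xa}G_{by}+G_{xb}G_{ay},\qquad\partial_{ab}L=-2G_{ab}.$$
For a random array, define $\operatorname{div}(X_{ab})=\sum_{a,b}(W_{ab}X_{ab}-s_{ab}\partial_{ab}X_{ab})$. Integration by parts gives $\mathbb E[\Psi\operatorname{div}X]=\mathbb E\sum s_{ab}X_{ab}\partial_{ab}\Psi$. Meyer's inequality [21, Section 1.5] states that the Gaussian divergence is bounded from $W^{1,q}$ to $L^q$ for $1<q<\infty$, with a dimension-free constant. Thus
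$$\|\operatorname{div}X\|_{L^q}\le C_q\Big\|\Big(\frac1N\sum_{a,b}|X_{ab}|^2+\frac1{N^2}\sum_{a,b,c,d}|\partial_{cd}X_{ab}|^2\Big)^{1/2}\Big\|_{L^q}.\tag{B.5}$$
The identity $V=HG-(\mathcal F[I]+\zeta B)G$ becomes
$$V=(\mathcal F[V]-\zeta B)G+D,\qquad D_{xy}=\sum_{a,b}s_{ab}I_{xa}G_{ab}G_{by}+\operatorname{div}(I_{xa}G_{by}).\tag{B.6}$$

**Theorem B.2.** *For every Gaussian normalized model:*

*(a) $V_{xy}(\mathrm i\eta)\prec\sqrt\eta$ for $N^{-2/3}\le\eta\le1$;*

*(b) $Q_{xy}(w)=\mathcal O(1)$, locally uniformly in $w\in\mathbb C\setminus\mathbb R$.*

*Proof.* Throughout, $cN^{-2/3}\le\eta\le1$ and $|\zeta|\le C\eta$. The constant $\delta>0$ is small.

*Step 1: the averaged error.* Put $\Gamma=\rho^{-1}+\langle G^*G\rangle$. We claim that
$$\operatorname{Tr}(AD)/\Gamma=\mathcal O(1).\tag{B.7}$$
With $X_{ab}=(GA)_{ba}$, we have $\operatorname{Tr}(AD)=\sum s_{ab}G_{ab}X_{ab}+\operatorname{div}X$. The first term is at most $C\Gamma$. Direct differentiation gives
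$$\sum|X_{ab}|^2\le CN\Gamma,\qquad\sum|\partial_{cd}X_{ab}|^2\le CN^2\Gamma^2,\qquad\sum|\partial_{ab}\Gamma|^2\le\frac{C\Gamma}{N\eta^4}\le CN\Gamma^3.$$
Now $\Gamma^{-1}\operatorname{div}X=\operatorname{div}(X/\Gamma)-\Gamma^{-2}\sum s_{ab}X_{ab}\partial_{ab}\Gamma$. The first term is $\mathcal O(1)$ by (B.5), and the second by Cauchy–Schwarz.

*Step 2: from averages to entries.* Suppose that $\eta\le N^{-1/12}$ and $V_{xy}\prec N^{2\delta}\rho$ for all $x,y$. Then each $G_{xy}$ is bounded by a constant with high probability.

The first term of $D_{xy}$ equals $N^{-1}\sum_bG_{A_bx,b}G_{by}$. Split its first factor as $I+V$. The $I$ part is $N^{-1/2}G_{x'y}$ for a bounded deterministic $x'$. By (B.2), the $V$ part is $\prec N^{3\delta}\rho(N\rho)^{-1/2}$. Also $(\mathcal F[V]V)_{xy}\prec N^{4\delta}\rho^2$, by the first formula in (B.1). Hence, for some $c>0$,
$$V_{xy}=\mathcal F[V]_{xy}+\operatorname{div}(I_{xa}G_{by})+O_\prec(N^{-c}\rho).\tag{B.8}$$

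Put $\mathcal D_{xy}=\sum s_{ab}I_{xa}G_{by}\partial_{ab}$. For the resolvent $G'$ at any spectral parameter,
$$\mathcal D_{xy}G'_{x'y'}=\frac1N\sum_bG_{yb}\big(G'_{x',A_bx}G'_{by'}+G'_{y',A_bx}G'_{bx'}\big).\tag{B.9}$$
By (B.2), with high probability $|\mathcal D_{xy}V_{xy}|+|\mathcal D_{xy}\overline{V_{xy}}|\le C(|V_{xx}|+|V_{yy}|)/(N\eta)$. Note that $1/(N\eta)\le C\rho$.

Let $\Lambda_q$ be the supremum of $\|V_{xy}\|_{L^{2q}}$ over unit vectors, and let $f_q$ be the $L^{2q}$ norm of $\|\mathcal F[V]\|$. Insert (B.8) for one factor of $\mathbb E|V_{xy}|^{2q}$ and integrate by parts. Hölder's inequality gives $\Lambda_q^{2q}\le C_q(f_q+\rho)\Lambda_q^{2q-1}+N^{-q}$. Therefore
$$\Lambda_q\le C_q(f_q+\rho).\tag{B.10}$$

*Step 3: proof of (a).* First let $\eta\ge N^{-1/12}$. Gaussian concentration gives $(G-\mathbb EG)_{xy}\prec N^{-1/2}\eta^{-2}$. Also $\|\mathbb ED\|\le CN^{-1}\mathbb E[\|G\|_{\rm HS}\|G\|]\le CN^{-1/2}\eta^{-2}$. Taking expectations in (B.6), we obtain
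$$\|(I+\zeta B-\mathcal F[\mathbb EV])\,\mathbb EG-I\|\prec N^{-1/2}\eta^{-3}.$$
So $\mathbb EG$ solves (B.4) with $\|\mathcal Z-\zeta B\|\prec N^{-1/2}\eta^{-4}\le N^{-1/12}\eta$. Lemma B.1 and concentration give (a) in this range.

We now decrease $\eta$ by factors of at most $N^\delta$, down to $N^{-2/3+2\delta}$. At each step, (B.3) supplies the hypothesis of Step 2. Put $X=(I+\zeta B-\mathcal F[V])^{-1}$, so that $\operatorname{Im}X<0$ and $G=X+XD$. Then $X$ solves (B.4) with
$$\mathcal Z=\zeta B-\mathcal F[XD].$$

Expand $X$ in its Neumann series to a large fixed order, and write each factor $\mathcal F[V]$ as $N^{-1}\sum_bV_{bb}A_b$. The term of order $k$ is an average of bounded deterministic matrices, with coefficients $\prec(N^{2\delta}\rho)^k$. So (B.7) applies termwise, and $\langle AXD\rangle\prec N^{2\delta}/(N\rho)$. By (B.1), $\|\mathcal F[XD]\|\prec N^{-\delta}\eta$.

Lemma B.1 now gives $\|X-I\|\le C\rho$, and hence $\|\mathcal F[V]\|\le C\rho$, with high probability. Inequality (B.10) completes the induction step. Since $\delta$ is arbitrary, (B.3) extends (a) down to $N^{-2/3}$.

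*Step 4: proof of (b).* Let $\zeta=\mathrm i\eta$ with $N^{-2/3}\le\eta\le\eta_1:=N^{-1/2}$. By (a) and the expansion above,
$$\|X-I\|\prec\rho,\qquad\|\mathcal F[D]\|+|\langle XD\rangle|\prec(N\rho)^{-1}\le\rho^2,\qquad\|\mathcal F[(X-I)D]\|\prec\rho^3.$$
By Lipschitz continuity, these bounds hold simultaneously for all such $\eta$.

Split $\mathcal F[D]=\mathcal E_1+\mathcal E_2$, where $\mathcal E_1$ is the projection onto the eigenspaces of $\mathcal F$ with eigenvalue above $1/2$. The nonzero eigenvalues of $\mathcal F$ are those of the matrix $(\sum_cs_{ac}I_{cb}^2)_{a,b}$, whose entries are $O(1/N)$. So the sum of their squares is bounded, and these eigenspaces have bounded total dimension. They have a real orthonormal basis $(\Pi_j)$, and $\|\Pi_j\|\le C$ by (B.1). Define
$$\Xi=1+\sup_{N^{-2/3}\le\eta\le\eta_1}\ \sum_j\frac{|\operatorname{Tr}(\Pi_jD)|}{N^{1/3}\rho\,\Gamma}.$$
The function $D$ is analytic in $\zeta$, and $\Gamma$ changes by a bounded factor on a disc of radius $\eta/2$ around $\mathrm i\eta$. By Cauchy's formula, (B.7) also holds for the supremum over a dyadic interval of $\eta$. The weights $(N^{1/3}\rho)^{-1}$ are summable over these intervals. Hence
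$$\Xi=\mathcal O(1),\qquad\|\mathcal E_1\|\le C\,\Xi\,N^{-2/3}\rho\,\Gamma.\tag{B.11}$$

Put $X_1=X-(1-\mathcal F)^{-1}\mathcal E_2$. By (B.1), $\|X_1-X\|\prec(N\rho)^{-1}$. Expanding the inverse shows that $X_1$ solves (B.4) with $\mathcal Z=\mathrm i\eta B-\mathcal E_1+O_\prec(\rho^3)$, the error being in norm.

Choose $c_0>0$ with $B\ge4c_0$. Call $\eta$ *good* if $\operatorname{Im}X_1\le0$ and $\|\mathcal E_1\|\le c_0\eta$. The good set is closed. With high probability it contains $\eta_1$, because there $\operatorname{Im}X\le-c\eta_1$ and $(N\rho)^{-1}=N^{-1/4}\eta_1$.

At a good $\eta$ we have $\operatorname{Im}\mathcal Z\ge c_0\eta$, so (B.4) forces $\operatorname{Im}X_1<0$. Lemma B.1 gives $\|X_1-I\|\le C\rho$. Consequently $\|\mathcal F[V]\|+|\langle V\rangle|\le C\rho$, and $\Gamma\le C/\rho$ by (B.2). Then (B.11) gives $\|\mathcal E_1\|\le C\,\Xi N^{-2/3}$.

Let $\eta_*=C_1\Xi N^{-2/3}$ with $C_1$ large. With high probability $\eta_*\le\eta_1$. We have shown that both defining inequalities are strict at every good $\eta\ge\eta_*$. The good set is thus open and closed in $[\eta_*,\eta_1]$, and $\eta_*$ is good.

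Finally, $\mathcal F[G]_{xx}$ is a nonnegative combination of the $G_{bb}$, so it obeys (B.3). Taking $\eta'=\eta_*$ gives $\|\mathcal F[V(wN^{-2/3})]\|\le C\,\Xi^{3/2}N^{-1/3}$ with high probability. Now (B.10) proves (b). ∎

## Appendix C. Proof of Theorem 4.2

Here $\zeta=wN^{-2/3}$, with $w$ in a compact subset of $\mathbb C\setminus\mathbb R$. We set $\rho=N^{-1/3}$ and $\epsilon=\rho/\gamma$. A prime on $G$, $V$ or $\zeta$ denotes a second spectral parameter. Theorem B.2 and (B.2) give
$$V_{xy}=\mathcal O(\rho),\qquad\|Gx\|^2=\mathcal O(N^{1/3}),\qquad\|G\|_{\rm HS}^2=\mathcal O(N^{4/3}),\qquad\sum_b|G_{xb}|=\mathcal O(N\rho).$$

### A. Projection onto the critical direction

We first record a *replacement rule*. Let $X^1,X^2,X^3$ each be some $G$ or $V$, possibly multiplied by a bounded deterministic matrix. Replacing every $G$ by $V$ changes

- $\sum s_{ab}X^1_{ab}X^2_{ba}$ by $\mathcal O(1)$, and
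- $\sum s_{ab}X^1_{xa}X^2_{ab}X^3_{by}$ by $\mathcal O(\rho)$.

Indeed, each term of the difference has a deterministic factor. Summing over an index of that factor produces $N^{-1}$ times an entry of a neighboring factor at a bounded deterministic vector. This is $\mathcal O(1/N)$. The remaining sum contributes $\mathcal O(N)$ in the first case and $\mathcal O(N\rho)$ in the second.

Taking the trace of (B.6) against $A$ gives
$$\operatorname{Tr}\big((A-\mathcal F[A])V\big)=-\zeta\operatorname{Tr}(AB)+\sum_{a,b}s_{ab}\big[(VA)_{aa}V_{bb}+V_{ab}(VA)_{ba}\big]+\operatorname{div}\big((GA)_{ba}\big)+\mathcal O(1).\tag{C.1}$$
Next, multiply $V'=HG'-(\mathcal F[I]+\zeta'B)G'$ on the left by $VA$. The definition of $\operatorname{div}$ gives the exact identity
$$\begin{aligned}(VAV')_{xy}={}&(G\mathcal F[GA]G')_{xy}+\big(VA(\mathcal F[V']-\zeta'B)G'\big)_{xy}\\&+\sum_{a,b}s_{ab}\big[G_{xa}(GA)_{ba}+(VA)_{xa}G'_{ab}\big]G'_{by}+\operatorname{div}\big((VA)_{xa}G'_{by}\big).\end{aligned}$$
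The term containing $\zeta'$ is $\mathcal O(\rho)$. Expand $G=I+V$, using (B.1) in the first line and the replacement rule in the second. This yields
$$\begin{aligned}\big(V(A-\mathcal F[A])V'\big)_{xy}={}&\mathcal F[A]_{xy}+\sum_{a,b}s_{ab}\big[V_{xb}(VA)_{aa}V'_{by}+(VA)_{xa}V'_{bb}V'_{ay}\\&\qquad+V_{xa}(VA)_{ba}V'_{by}+(VA)_{xa}V'_{ab}V'_{by}\big]+\operatorname{div}\big((VA)_{xa}G'_{by}\big)+\mathcal O(\rho).\end{aligned}\tag{C.2}$$

**Lemma C.1.** *We have*
$$\langle AV\rangle=\langle A\Pi\rangle\langle\Pi V\rangle+\mathcal O(\rho\epsilon),\qquad N^{-1}(VAV')_{xy}=\langle A\Pi\rangle N^{-1}(V\Pi V')_{xy}+\mathcal O(\rho^2\epsilon).$$

*Proof.* By (B.5), the divergence in (C.1) is $\mathcal O(N^{1/3})$. For the divergence in (C.2), the two normalized sums in (B.5) are $\mathcal O(N^{-1/3})$ and $\mathcal O(1)$. So the right sides of (C.1) and (C.2) are $\mathcal O(N^{1/3})$ and $\mathcal O(1)$ respectively. Apply these bounds to $A_*=(1-\mathcal F)^{-1}(A-\langle A\Pi\rangle\Pi)$. By (B.1), $\|A_*\|\le C+\|\mathcal F[A_*]\|\le C/\gamma$. ∎

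Put $\beta_a=\langle A_a\Pi\rangle\in[0,C]$, so that $\Pi=\sum_a\beta_a\varphi_a\varphi_a^\top$.

Choose $\alpha$ such that $\{L\}$ is purely imaginary for all real point configurations, and let $\Phi=e^{-\{L\}/2}$. Since $\overline{L(w)}=L(\bar w)$, all joint characteristic functions of the variables $\{L\}$ have the form $\mathbb E\Phi$. We have $|\Phi|=1$ and $\partial_{ab}\Phi=\Phi\{V_{ab}\}$.

For a family $(C_c)$ of bounded real deterministic matrices, indexed like the vectors $\varphi_c$, define
$$\mathcal T(C_c)=\frac1N\sum_c\mathbb E\,\Phi\Big[\big\{\operatorname{Tr}(C_cV)V_{cc}+(VC_cV)_{cc}\big\}+\big(\{V\}C_c\{V\}\big)_{cc}\Big],\qquad\overline C=\frac1N\sum_c\Pi_{cc}C_c.$$
The direct bound is $\mathcal T=O(N^{1/3})$. The next lemma is the key estimate.

**Lemma C.2.** *Let $\mathfrak b=\mathbb E\,\Phi\{\zeta\operatorname{Tr}(\Pi V)\}$. There is a number $\mathfrak a$, independent of $(C_c)$, such that*
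$$\mathcal T(C_c-\mathcal F[C_c])=\mathfrak a\langle\overline C\Pi^2\rangle-\mathfrak b\langle\overline CB\rangle+O(\epsilon).$$
*In particular, the choice $C_c=\beta_c\Pi$ gives*
$$\mathfrak a\langle\Pi^3\rangle=\mathfrak b\langle\Pi B\rangle+O(\epsilon).\tag{C.3}$$

*Proof.* Take $A=C_c$ and $x=y=\varphi_c$. Multiply (C.1) by $\Phi V_{cc}$ and (C.2) by $\Phi$, and take expectations. The divergence terms become
$$\mathbb E\,\Phi\sum_{a,b}s_{ab}(GA)_{ba}\big(\{V_{ab}\}V_{cc}+2G_{ca}G_{bc}\big),\qquad\mathbb E\,\Phi\sum_{a,b}s_{ab}(VA)_{ca}\{V_{ab}\}G'_{bc}.$$
In both we may replace $G$ by $V$ at cost $O(\rho)$. Now integrate against $\alpha$ as in the definition of $\mathcal T$, and average over $c$. The term $\mathcal F[A]_{cc}$ disappears, because $\alpha$ has mass zero. By Lemma C.1, the term $-\zeta\operatorname{Tr}(C_cB)V_{cc}$ contributes $-\mathfrak b\langle\overline CB\rangle+O(\epsilon)$.

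A fixed finite list of cubic terms remains. Each is an integral, against copies of $\alpha$, of
$$\mathbb E\,\Phi\,\frac1{N^2}\sum_{a,b,c}(Ns_{ab})\,\mathcal M_{abc}.$$
Here $\mathcal M_{abc}$ is a product of three entries of $V$, whose six vector slots contain $\varphi_a,\ C_c\varphi_a,\ \varphi_b,\ \varphi_b,\ \varphi_c,\ \varphi_c$.

Fix two of the indices. The normalized sum over the third is either $\langle TV\rangle$ times two entries of $V$, or $N^{-1}(VTV')_{xy}$ times one entry, for some bounded deterministic $T$. By Lemma C.1, replacing $T$ by $\langle T\Pi\rangle\Pi$ costs $\mathcal O(\rho^3\epsilon)$, which is $O(\epsilon)$ after the other two sums. We do this three times. Up to transposition, the matrices are as follows.

1. For $b$, we have $T=A_a$, and $\langle T\Pi\rangle=\beta_a$.
2. For $a$, we then have $T=\sum_a\beta_aC_c\varphi_a\varphi_a^\top=C_c\Pi$, and $\langle T\Pi\rangle=\langle C_c\Pi^2\rangle$.
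3. For $c$, we then have $T=\sum_c\langle C_c\Pi^2\rangle\varphi_c\varphi_c^\top$, and $\langle T\Pi\rangle=\langle\overline C\Pi^2\rangle$.

The result is $\langle\overline C\Pi^2\rangle$ times the same cubic sum, with weights $\beta_a\beta_b\beta_c$ and with $C_c$ removed. The total of these sums defines $\mathfrak a$. ∎

### B. Interpolation to the GOE

Consider a smooth path of normalized models with fixed $P$, $|\dot s_{ab}|\le C/N$ and $\|\dot B\|\le C$. The heat equation gives
$$\frac d{dt}\mathbb E\Phi=\frac14\sum_{a,b}\dot s_{ab}\,\mathbb E\,\partial_{ab}^2\Phi-\frac12\mathbb E\,\Phi\Big\{\sum_{a,b}\dot s_{ab}I_{bb}G_{aa}+\zeta\operatorname{Tr}(\dot BV)\Big\},$$
where $\partial_{ab}^2\Phi=\Phi(\{V_{ab}\}^2+\{G_{aa}G_{bb}+G_{ab}^2\})$. Expand $G=I+V$. Constants integrate to zero, the terms $I_{bb}V_{aa}$ cancel, and $\sum\dot s_{ab}I_{ab}V_{ab}=\mathcal O(\rho)$ by summing over $a$ first. Thus
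$$\frac d{dt}\mathbb E\Phi=\frac14\mathcal T(\dot A_c)-\frac12\mathbb E\,\Phi\{\zeta\operatorname{Tr}(\dot BV)\}+O(\rho).\tag{C.4}$$

*First path.* Keep $B$ fixed and let $s^t_{ab}=(1-t)s_{ab}+t\beta_a\beta_b/N$. Then $\mathcal F_t[X]=(1-t)\mathcal F[X]+t\Pi\langle\Pi X\rangle$. Its Perron matrix is $\Pi$, and its gap is $\gamma_t\ge\max(\gamma,t)$. The matrices $\dot A_c=\beta_c\Pi-A_c$ satisfy
$$\langle\dot A_c\Pi\rangle=0,\qquad N^{-1}\sum_c\Pi_{cc}\dot A_c=\Pi-\mathcal F[\Pi]=0.$$
Hence $C_c=(1-\mathcal F_t)^{-1}\dot A_c$, taken orthogonal to $\Pi$, has norm $O(1/\gamma_t)$, and $\overline C=0$. By Lemma C.2 the derivative is $O(\rho/\gamma_t^2)$. Its integral over $[0,1]$ is $O(\epsilon)$.

*Second path.* If there are $N$ vectors $\varphi_a$, add the $N$ standard basis vectors to them, initially with zero variances. If there are more, do the same; all our estimates only use that their number is $O(N)$. Put
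$$\Pi_t=c_t\big((1-t)\Pi+tI\big)=\sum_a\beta_a^t\varphi_a\varphi_a^\top,\qquad s_{ab}^t=\beta_a^t\beta_b^t/N,\qquad B_t=d_t\big((1-t)B+tI\big).$$
Here $\beta^t_a=c_t(1-t)\beta_a$ for the old vectors and $\beta_a^t=c_tt$ for the new ones. The scalars are fixed by $\langle\Pi_t^2\rangle=1$ and $\langle\Pi_tB_t\rangle=\langle\Pi_t^3\rangle^{1/3}$. They are of order one and have bounded derivatives. Now $\mathcal F_t[X]=\Pi_t\langle\Pi_tX\rangle$ has gap $1$, and the model at $t=1$ is the GOE.

The coefficient of $\dot s_{ac}$ in $\mathcal T(\dot A_c)$ is symmetric in $a$ and $c$. We may therefore replace $\dot A_c$ by $C_c=2\beta_c^t\dot\Pi_t$. For this family, $\mathcal F_t[C_c]=0$ and $\overline C=2\dot\Pi_t$. Lemmas C.1 and C.2, followed by (C.3), give
$$\begin{aligned}2\frac d{dt}\mathbb E\Phi&=\mathfrak a\langle\dot\Pi_t\Pi_t^2\rangle-\mathfrak b\langle\dot\Pi_tB_t+\Pi_t\dot B_t\rangle+O(\rho)\\&=\mathfrak b\langle\Pi_tB_t\rangle\,\frac d{dt}\log\frac{\langle\Pi_t^3\rangle^{1/3}}{\langle\Pi_tB_t\rangle}+O(\rho)=O(\rho).\end{aligned}$$

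We conclude that $\mathbb E\Phi-\mathbb E^{\rm GOE}\Phi=O(\epsilon)=o(1)$. For the GOE, the variables $\{L\}$ are tight by Theorem B.2 and Lemma A.1. Lévy's continuity theorem proves Theorem 4.2 for these variables.

### C. The conditional law of $Q$

The matrix $T^{xy}=\sum_b(A_b)_{xy}\varphi_b\varphi_b^\top$ is bounded. It satisfies $\mathcal F[V]_{xy}=\langle T^{xy}V\rangle$ and $\langle T^{xy}\Pi\rangle=\Pi_{xy}$. So $T^{xy}-\Sigma_{xy}B$ is orthogonal to $\Pi$. By (B.8) and Lemma C.1,
$$Q_{xy}(w)=\Sigma_{xy}L'(w)+N^{1/3}\operatorname{div}(I_{xa}G_{by})+o(1).\tag{C.5}$$
In this subsection, errors tend to zero in every $L^q$, locally uniformly in the spectral parameters.

In (B.9), replace $G'_{x',A_bx}$ by $(A_b)_{xx'}$. The first sum becomes $N^{-1}(GT^{xx'}G')_{yy'}+\mathcal O(\rho^3)$, and the second is similar. Apply Lemma C.1 and the identity $GBG'=(G-G')/(\zeta'-\zeta)$. With $Q[w,w']=(Q(w)-Q(w'))/(w'-w)$, we obtain
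$$N^{1/3}\mathcal D_{xy}Q_{x'y'}(w')=\Sigma_{xx'}Q_{yy'}[w,w']+\Sigma_{xy'}Q_{yx'}[w,w']+o(1).\tag{C.6}$$
The estimate preceding (B.8) also gives
$$N^{1/3}\mathcal D_{xy}L(w')=-2N^{-2/3}\sum_bG'_{A_bx,b}G_{by}=o(1).\tag{C.7}$$

Let $\Psi$ be a smooth compactly supported function of finitely many variables $\{L\}$, multiplied by a monomial in values of $L'$. Consider $\mathbb E[\Psi\prod_{j=1}^kQ_{x_jy_j}(w_j)]$, where the $x_j,y_j$ are columns of $U$. Insert (C.5) for the first factor and integrate by parts. By (C.6) and (C.7), every remaining term has $k-1$ factors $Q$. A divided difference is a contour integral of $Q$ by Cauchy's formula, so we can iterate. We arrive at
$$\mathbb E\Big[\Psi\prod_jQ_{x_jy_j}(w_j)\Big]=\mathbb E[\Psi\,\mathcal P]+o(1).\tag{C.8}$$
Here $\mathcal P$ is a polynomial in the entries of $U^\top\Sigma U$ and in divided differences of $L'$, with coefficients independent of the model. These divided differences have the form $\{L\}$ and have bounded moments. By the previous subsection, (C.8) agrees up to $o(1)$ with its GOE counterpart.

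It remains to check that these moments determine the law. Let $\chi_k$ be independent centered Gaussian vectors with covariance $\Sigma$, independent of $W$, and put
$$Q^*(w)=\Sigma L'(w)+\sum_k\frac{\chi_k\chi_k^\top-\Sigma}{w-\mu_k}.$$
Integration by parts in the $\chi_k$ shows that the conditional moments of $Q^*$ given $W$ satisfy the same recursion exactly. They therefore equal $\mathcal P$. The sum is a Gaussian chaos of order two, and its entries have conditional variance at most $C|L'(\mathrm i)|$. Hypercontractivity gives $|\mathcal P|\le(Ck)^k(1+|L'(\mathrm i)|)^k$.

Take $\Psi\ge0$ compactly supported, with $L'(\mathrm i)$ among its arguments. Every limit of the law of the $Q$'s weighted by $\Psi$ then has moments of order $k$ at most $C(Ck)^k$, so it is determined by them. Such $\Psi$ determine the joint law. This proves Theorem 4.2. ∎

## Appendix D. Proof of Theorem 4.3

Suppose $W$ is changed by a symmetric matrix $\Delta$ supported on an index set $\mathcal J$. Let $P_{\mathcal J}$ collect the corresponding columns of $P$, and put $G_{\mathcal J}=P_{\mathcal J}^\top GP_{\mathcal J}$. The new resolvent is
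$$G+GP_{\mathcal J}(1-\Delta G_{\mathcal J})^{-1}\Delta P_{\mathcal J}^\top G.\tag{D.1}$$

### A. Entries with small support

Say that $W$ has *class* $\phi$ if $W_{ab}=\mathcal O(\phi)$ and $\mathbb EW_{ab}^4\prec N^{-2}$. We compare centered matrices $W^0,W^1$, with zero diagonal and variances $s_{ab}$, in two cases.

- **(a)** $W^0$ is Gaussian, and $W^1$ has class $\phi=N^{-1/2}$.
- **(b)** $W^0$ has class $N^{-1/2}$, $W^1$ has class $\phi=N^{-1/100}$, and their third moments agree.

Form $W^t$ by taking each entry independently from $W^1$ with probability $t$, and from $W^0$ otherwise. Put $\Lambda=\rho+\phi^{2/3}$, where again $\rho=\sqrt\eta$. In case (a), $\Lambda\asymp\rho$.

**Lemma D.1.** *In both cases, uniformly in $t\in[0,1]$,*
$$V_{xy}\prec\Lambda,\qquad\operatorname{Im}G_{xy}\prec\rho.\tag{D.2}$$
*This holds at $\zeta=\mathrm i\eta$ with $N^{-2/3}\le\eta\le1$, and at $\zeta=wN^{-2/3}$. Moreover, $\mathbb E\Psi(W^1)-\mathbb E\Psi(W^0)\to0$ for $\Psi$ as in Theorem 4.3.*

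*Proof.* Assume for now that (D.2) holds for all $t$ with an extra factor $N^{2\delta}$. Write $\lesssim$ for $\prec$ up to a factor $N^{C\delta}$, with $C$ absolute. We consider three types of functions.

1. $\Psi=|X|^{2q}$, with $X=V_{xy}/\psi$ and $\psi=\Lambda$.
2. In case (b) only, $\Psi=X^{2q}$, with $X=\operatorname{Im}G_{xy}/\rho$.
3. $\Psi$ as in Theorem 4.3. Here $X$ denotes any of its arguments, and $\psi=N^{-1/3}$.

Let $\Psi_+=(1+|X|)^{2q}$ for types 1 and 2, and $\Psi_+=1$ for type 3. We will show that, for small $\delta$,
$$\Big|\frac d{dt}\mathbb E\Psi(W^t)\Big|\le N^{-c}\,\mathbb E\Psi_+(W^t).\tag{D.3}$$

*Derivatives.* Let $m_a=N^{-1/3}+\sum|G_{xa}|$. The sum runs over the vectors and spectral parameters of the finitely many resolvent entries among the arguments of $\Psi$. From (B.2), (D.2) and $G=I+V$,
$$m_a\lesssim1,\qquad\sum_am_a\lesssim N^{2/3},\qquad\sum_am_a^2\lesssim N^{1/3},\qquad\sum_am_a^4\lesssim1+\Lambda^2N^{1/3}.\tag{D.4}$$
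In case (a) we also have $\sum_am_a^3\lesssim1+\Lambda/\rho\lesssim1$.

For types 1 and 3, put $v_a=m_a^2/\psi$ and $v=v_a+v_b$. Then
$$|\partial_{ab}X|\lesssim\sqrt{v_av_b},\qquad|\partial_{ab}^kX|\lesssim v\quad(2\le k\le4).$$
For resolvent entries this is immediate. For $X=\{L\}$, note that $\partial_{ab}^kL$ is a polynomial in $G_{aa},G_{ab},G_{bb}$. By (B.3) it varies by $\lesssim N^{-1/3}$ on the support of $\alpha$, and $N^{-1/3}\le\sqrt{v_av_b}$. It follows that
$$|\partial_{ab}^4\Psi|\lesssim\Psi_+\mathcal E_{ab},\qquad\mathcal E_{ab}=v+v^2+v_a^2v_b^2.$$

For type 2, the imaginary part of a product of resolvent entries gains a factor $\rho$ from one of them. At least one of the two end factors remains, so $|\partial_{ab}^kX|\lesssim m_a+m_b$. The same bound on $\partial_{ab}^4\Psi$ then holds with $\mathcal E_{ab}=m_a+m_b$, and we set $v=0$. For all three types, (D.4) gives
$$N^{-2}\sum_{a,b}\mathcal E_{ab}\lesssim N^{-1/3}+\phi^{4/3}.\tag{D.5}$$

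*Taylor expansion.* Change the entry $W_{ab}$ by $h$, with $|h|\lesssim\phi$. By (D.1), the bounds $G\lesssim1$ and $\operatorname{Im}G\lesssim\rho$ on entries persist, and $m_a$ changes by $\lesssim|h|(m_a+m_b)$. For types 1 and 2, $X$ changes by $\lesssim\phi^{1/3}$, so $\Psi_+$ changes by a bounded factor.

If $h^2v\le1$, the new value of $v_av_b$ is $\lesssim v_av_b+v$. So the new $\mathcal E_{ab}$ is $\lesssim$ the old one, and
$$\Big|\Psi(W_{ab}+h)-\sum_{k=0}^3\frac{h^k}{k!}\partial_{ab}^k\Psi\Big|\lesssim h^4\,\Psi_+\mathcal E_{ab}.\tag{D.6}$$
The case $h^2v>1$ occurs only for type 3. There $\Psi$ is bounded, $|\partial_{ab}^k\Psi|\lesssim\mathcal E_{ab}^{k/4}$ for $k\le3$, and $h^4\mathcal E_{ab}\ge1$. So (D.6) holds again.

The derivative $\frac d{dt}\mathbb E\Psi(W^t)$ is a sum over $a<b$. Each summand is the difference of the expectations with entry $(a,b)$ taken from $W^1$ and from $W^0$. Apply (D.6) at the matrix in which this entry is zero. The terms of order at most two cancel.

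We then return from the zeroed matrix to $W^t$. The event $|W^t_{ab}|\le CN^{-1/2}$ has probability at least $1/2$ and is independent of the other entries. On this event, $\Psi_+\mathcal E_{ab}$ is comparable at the two matrices. In case (a), moving the third derivative to $W^t$ costs another error of the same size as the remainder. Thus
$$\frac d{dt}\mathbb E\Psi=\mathbb E\sum_{a,b}d_{ab}\,\partial_{ab}^3\Psi+O\Big(N^{C\delta-2}\,\mathbb E\,\Psi_+\sum_{a,b}\mathcal E_{ab}+N^{-1}\Big),$$
with deterministic $d_{ab}=O(N^{-3/2})$. In case (b), $d_{ab}=0$, and (D.5) proves (D.3).

*Third order terms in case (a).* The derivatives of $\Psi$ with respect to its arguments are bounded by $C\Psi_+$ and do not depend on $a,b$. It therefore suffices to bound the sums of $d_{ab}$ times derivatives of the arguments. By (D.4),
$$N^{-3/2}\sum_{a,b}(v_av_b)^{3/2}\lesssim N^{-1/2},\qquad N^{-3/2}\sum_{a,b}v\sqrt{v_av_b}\lesssim N^{-1/6}.$$
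These bounds cover the products of three or two derivatives. It remains to treat $\sum d_{ab}\partial_{ab}^3X$.

Let $X=V_{xy}/\psi$. The terms containing $G_{ab}$ contribute $\lesssim N^{-3/2}\sum v|G_{ab}|\lesssim N^{-1/6}$. The others have the form $\psi^{-1}G_{xa}G_{bb}G_{aa}G_{by}$. Replacing $G_{aa}G_{bb}$ by $I_{aa}I_{bb}$ costs $\lesssim N^{-3/2}(\sum m_a)^2\lesssim N^{-1/6}$. For bounded deterministic $k_{ab}$, write
$$\sum_{a,b}k_{ab}G_{xa}G_{by}=\sum_{a,b}k_{ab}\big(I_{xa}I_{by}+I_{xa}V_{by}+V_{xa}G_{by}\big).$$
This is $\lesssim N$, because $\sum_a|I_{xa}|\le C\sqrt N$, $\sum_ak_{ab}V_{xa}\lesssim\sqrt N\rho$, and $\sum_b|G_{by}|\lesssim\sqrt{N/\rho}$. Its contribution is again $\lesssim N^{-1/6}$.

Let $X=\{L\}$. Expand $\partial_{ab}^3L=-4G_{ab}^3-12G_{ab}G_{aa}G_{bb}$ in powers of $V$. Constants integrate to zero. Linear terms contribute $\lesssim\rho$, by the first two bounds just used. Higher terms contribute $\lesssim N^{1/2}\rho^2\asymp N^{-1/6}$. This proves (D.3).

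*Conclusion.* The bounds (D.2) are trivial at $\eta=1$. If they hold at one scale, (B.3) gives them with an extra factor $N^{2\delta}$ at all scales smaller by at most $N^\delta$. Apply Gronwall's inequality to (D.3) for types 1 and 2, with $q$ arbitrary. This removes the extra factor. The bound at $t=0$ comes from Theorem B.2 in case (a), and from case (a) in case (b).

After finitely many steps we reach $\eta=N^{-2/3}$, and (B.3) covers $\zeta=wN^{-2/3}$. Finally, (D.3) for type 3 gives the last assertion. ∎

### B. Large entries

Put $T=N^{0.49}$. Realize $\xi_{ab}=\xi^s_{ab}+\chi_{ab}(\xi^l_{ab}-\xi^s_{ab})$ using three independent variables. The variables $\xi^s_{ab}$ and $\xi^l_{ab}$ have the conditional laws given $|\xi_{ab}|\le T$ and $|\xi_{ab}|>T$. The variable $\chi_{ab}$ is Bernoulli, with mean $\mathbb P(|\xi_{ab}|>T)\le N^{-1.96}$. By (2.1), $\xi^s_{ab}$ has mean $O(T^{-3})$, variance $1+O(T^{-2})$, bounded third moment, and fourth moment $O(\log N)$.

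Let $W^1_{ab}$ be $\sqrt{s_{ab}}$ times the standardization of $\xi_{ab}^s$. Then $W^1$ has class $N^{-1/100}$. A standardized variable with third moment $b$ shares its first three moments with a law on the two points $(b\pm\sqrt{b^2+4})/2$. So both cases of Lemma D.1 apply in turn. They show that $W^1$ satisfies (D.2), and that $\mathbb E\Psi(W^1)-\mathbb E\Psi(W^{\rm Gauss})\to0$.

Define
$$W'=W^1+\Delta,\qquad\Delta_{ab}=\sqrt{s_{ab}}\,\chi_{ab}(\xi_{ab}^l-\xi_{ab}^s).$$
The mean of $W-W'$ has norm $O(N^{1/2}T^{-3})$. Its centered part is $T^{-2}$ times a matrix whose fourth power has expected trace $O(N)$. Hence $\|W-W'\|=O_{\mathbb P}(N^{-0.73})$.

It remains to show that $\Delta$ changes the edge observables by $o_{\mathbb P}(1)$. Let $\mathcal J$ be the set of $a$ such that $\chi_{ab}=1$ for some $b$. It is independent of $W^1$, and
$$\mathbb P(a\in\mathcal J)\le CN^{-0.96},\qquad\mathbb P(a,b\in\mathcal J)\le CN^{-1.92}\quad(a\ne b).$$
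With probability tending to one, each row of $\Delta$ has at most one nonzero entry. Then $\|\Delta\|=\max|\Delta_{ab}|$, which tends to zero in probability by (2.1).

Let $G$ be the resolvent of $W^1$ at $\zeta=wN^{-2/3}$. By (B.2) and (D.2), $\sum_a|G_{xa}|^2\prec N^{1/3}$ and $\sum_{a,b}|V_{ab}|^2\prec N^{4/3}$. Averaging over $\mathcal J$ gives
$$\sum_{a\in\mathcal J}|G_{xa}|^2=O_{\mathbb P}(N^{-1/2}),\qquad\sum_{a\ne b\in\mathcal J}|V_{ab}|^2=O_{\mathbb P}(N^{-1/2}).$$
Together with $\max_a|V_{aa}|\prec\Lambda$, this gives $\|G_{\mathcal J}\|\le C$ with probability tending to one. By (B.3), the bound is locally uniform in $w$. Formula (D.1) now shows that $Q_{xy}$ changes by $O_{\mathbb P}(N^{-1/6})$.

Finally, let $G^t$ be the resolvent of $W^1+t\Delta$. Then $\frac d{dt}\{L\}=-\{\operatorname{Tr}(\Delta G^t_{\mathcal J})\}$, and $G^tP_{\mathcal J}=GP_{\mathcal J}(1-t\Delta G_{\mathcal J})^{-1}$. Since $\alpha$ has mass zero, we may subtract the value at one fixed spectral parameter and use the resolvent identity. With probability tending to one, this bounds the derivative, for all $t\in[0,1]$, by
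$$CN^{-2/3}\sup_w\|GP_{\mathcal J}\|_{\rm HS}^2\prec|\mathcal J|\,N^{-1/3}.$$
Since $\mathbb E|\mathcal J|\le CN^{0.04}$, the change in $\{L\}$ tends to zero in probability. This proves Theorem 4.3. ∎
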